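\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\T}{\mathcal{T}_{g,m}}
\newcommand{\Bers}{\mathcal{T}^B_{x_0}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\MF}{\mathcal{MF}}
\newcommand{\PMF}{\mathcal{PMF}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\muTh}{\mu_{Th}}
\newcommand{\hmu}{\hat{\mu}_{Th}}

\begin{document}

\title[Poisson integral formula]{The Poisson integral formula on
Teichm\"uller space\\ -- A short proof --}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Miyachi's Poisson integral formula for
pluriharmonic functions on Teichm\"uller space that extend continuously to
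the Bers compactification. The formula reduces to the mean value property
on Teichm\"uller disks once two facts are known: the Thurston measure is
invariant under rotation of quadratic differentials, and the volume of the
extremal length unit ball does not depend on the surface. These facts were
previously obtained from Dumas' K\"ahler structure on the space of
quadratic differentials. We deduce the first from the fact that a rotation
has determinant one, and the second from the first and Minsky's inequality.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The classical formula}
Let $u$ be harmonic on the upper half-plane $\mathbb{H}$ and continuous on
its closure in the Riemann sphere. Fix $\tau_0\in\mathbb{H}$. Poisson's
formula can be written as
\begin{equation}\label{eq:classical}
u(\tau)=\int_{\mathbb{R}}u(s)\,\frac{P(\tau,s)}{P(\tau_0,s)}\,
d\omega_{\tau_0}(s),
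\qquad P(\tau,s)=\frac{\im\tau}{|\tau-s|^2},
\end{equation}
where $d\omega_\tau=P(\tau,s)\,ds/\pi$ is the visual measure from $\tau$.
To prove it, one averages $u$ over hyperbolic circles about $\tau$, lets
the radius tend to infinity, and compares $\omega_\tau$ with
$\omega_{\tau_0}$. We carry out these three steps on Teichm\"uller space.

\subsection{Results}
Let $\T$ be the Teichm\"uller space of surfaces of genus $g$ with $m$
punctures, of complex dimension $\xi=3g-3+m\ge1$. Fix $x_0\in\T$ and
identify $\T$ with the Bers slice $\Bers$. A minimal filling measured
foliation $F$ determines a point $\Xi([F])\in\partial\Bers$, the group whose
ending lamination is the support of $F$. Let $\partial^{ue}\Bers$ be the set
of points obtained from uniquely ergodic $F$. For $\varphi$ in this set,
$F=F_\varphi$ is determined up to scale. With $\Ext$ denoting extremal
length, put
\begin{equation}\label{eq:kernel}
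\mathbb{P}(x,y,\varphi)=
\left(\frac{\Ext_x(F_\varphi)}{\Ext_y(F_\varphi)}\right)^{\xi}
\qquad(\varphi\in\partial^{ue}\Bers),
\end{equation}
and put $\mathbb{P}(x,y,\varphi)=1$ at all other boundary points.

Let $\muTh$ be the Thurston measure on the space $\MF$ of measured
foliations. Its normalized restriction to the ball $\{\Ext_x\le1\}$ projects
to a probability measure $\hmu^x$ on the projectivization $\PMF$. We set
$\mu^B_x=\Xi_*\hmu^x$. The theorem to be proved is
\cite[Theorem 1.1]{Mi23}.

\begin{theorem}[Poisson integral formula]\label{thm:main}
If $V$ is continuous on $\overline{\Bers}$ and pluriharmonic on $\Bers$,
then
\begin{equation}\label{eq:main}
V(x)=\int_{\partial\Bers}V(\varphi)\,\mathbb{P}(x_0,x,\varphi)\,
d\mu^B_{x_0}(\varphi)\qquad(x\in\T).
\end{equation}
Moreover, $d\mu^B_y=\mathbb{P}(x,y,\cdot)\,d\mu^B_x$ for all $x,y\in\T$.
Thus $\mathbb{P}$ is the Poisson kernel for pluriharmonic functions.
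\end{theorem}

Let $\Q_x$ be the space of integrable holomorphic quadratic differentials on
$x$, and let $v(q)$ be the vertical foliation of $q$. The substance of
Theorem~\ref{thm:main} lies in the next two statements, which we prove in
full for every $(g,m)$.

\begin{theorem}[Rotation invariance]\label{thm:rot}
The measure $\nu_x(E)=\muTh(v(E))$ on $\Q_x$ is invariant under
$q\mapsto e^{i\theta}q$ for every real $\theta$.
\end{theorem}

\begin{theorem}[Constant volume]\label{thm:vol}
The function $\Vol(x)=\muTh(\{\Ext_x\le1\})$ is constant on $\T$.
\end{theorem}

\subsection{History and comparison}
Miyachi's original proof \cite{Mi23} starts from Demailly's pluriharmonic
measure \cite{De}. It passes through the pluricomplex Green function,
holomorphic coordinates adapted to extremal length, a comparison of
Monge--Amp\`ere measures, the Gardiner--Masur compactification, and the
ergodicity of the mapping class group. Along the way it identifies
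$\mu^B_x$ with Demailly's measure. That identification is a separate
theorem, which we neither use nor reprove.

The closest earlier work is Miyachi's second proof \cite{Mi24,Mi25}, which
also covers bounded pluriharmonic functions. The plan of averaging over
Teichm\"uller disks comes from those papers, and we follow it. They quote
Theorem~\ref{thm:rot}, and they quote a change of base point formula that is
equivalent to Theorem~\ref{thm:vol}.

For closed surfaces both theorems come from Dumas \cite[\S5]{Du}; the
extension of the first to punctured surfaces is asserted in \cite{Mi24}.
Dumas constructs a stratified K\"ahler structure on $\Q_x$ and proves that
$v$ carries it to the Thurston symplectic structure. This gives rotation
invariance. The function $\Vol$ was introduced in \cite{ABEM}, and its
constancy is due to Dumas and Mirzakhani \cite[Theorem 5.10]{Du}. They
compute the first variation of the extremal length sphere and observe that
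it is odd under $q\mapsto-q$.

Our contribution is to replace this part of the argument by two elementary
observations.
\begin{itemize}
\item The density of $\nu_x$ is the Jacobian of the real part of a
holomorphic period map. Rotating $q$ precomposes the differential of this
map with a rotation of $\Q_x$, so the Jacobian does not change. No K\"ahler
metric or symplectic form is needed, and the differential is never computed.
\item Minsky's inequality, applied to $v(q)$ and $v(-q)$, gives
$\Vol(y)\le\cosh(2\xi\,d_T(x,y))\Vol(x)$. A function with this property is
constant. Pairing $q$ with $-q$ is the idea of Dumas and Mirzakhani, but
here nothing is differentiated.
\end{itemize}
In addition, Fubini's theorem takes the place of the disintegration argument
of \cite{Mi24,Mi25}.

\subsection{About this paper}
Section~\ref{sec:torus} treats once-punctured tori as a model.
Sections~\ref{sec:teich}--\ref{sec:thurston} state the published results
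that we use. Among them, the ending lamination theorem and Masur's unique
ergodicity theorem already underlie the definitions of $\mu^B_x$ and
$\mathbb{P}$, and the continuity of the length function is common to all the
proofs above. Theorems~\ref{thm:rot}, \ref{thm:vol} and \ref{thm:main} are
proved in Sections~\ref{sec:rot}, \ref{sec:vol} and \ref{sec:proof}.

\section{A one dimensional case}\label{sec:torus}
Let $(g,m)=(1,1)$, and let $x$ be the torus
$\mathbb{C}/(\mathbb{Z}+\tau\mathbb{Z})$ with a point removed. Here $\MF$ is
the real first cohomology of the torus modulo $\pm1$, and $\muTh$ is Lebesgue
measure. Every element of $\Q_x$ has the form $w^2dz^2$, and
\[
v(w^2dz^2)=\pm[\re(w\,dz)].
\]
The map $w\mapsto[\re(w\,dz)]$ is a real linear isomorphism. Hence $\nu_x$
is a multiple of Lebesgue measure in the coordinate $w$, which proves
Theorem~\ref{thm:rot} in this case.

In suitable linear coordinates on $\MF$ we have
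$\Ext_x(a,b)=|a+b\tau|^2/\im\tau$. This quadratic form has determinant one,
in agreement with Theorem~\ref{thm:vol}. With $s=-a/b$, the kernel
\eqref{eq:kernel} becomes $P(\tau,s)/P(\tau_0,s)$, as in
\eqref{eq:classical}.

\section{Teichm\"uller theory}\label{sec:teich}
General references for this section are \cite{Ga,IT}. We write $d_T$ for the
Teichm\"uller distance. Any two points of $\T$ are joined by a geodesic.

\subsection{Quadratic differentials and extremal length}
The space $\Q_x$ has complex dimension $\xi$ and norm $\|q\|=\int|q|$. The
vertical foliation $v(q)$ has transverse measure $|\re\sqrt q|$, so
$v(t^2q)=t\,v(q)$ for $t\ge0$. The Hubbard--Masur theorem \cite{HM,Ga} says
that $v\colon\Q_x\to\MF$ is a homeomorphism. The formula
\[
\Ext_x(v(q))=\|q\|
\]
defines the continuous extension to $\MF$, homogeneous of degree two, of the
extremal length of simple closed curves \cite{Ke}. For $x,y\in\T$,
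$F,G\in\MF$ and $q\in\Q_x$ one has
\begin{gather}
e^{-2d_T(x,y)}\Ext_x(F)\le\Ext_y(F)\le e^{2d_T(x,y)}\Ext_x(F),
\label{eq:qi}\\
i(F,G)^2\le\Ext_y(F)\Ext_y(G),\qquad i(v(q),v(-q))=\|q\|,
\label{eq:minsky}
\end{gather}
where $i$ is the intersection number. See \cite{Ke} for \eqref{eq:qi}, and
\cite[Lemma 5.1]{Min} and \cite{GM} for \eqref{eq:minsky}. The inequality in
\eqref{eq:minsky} is Minsky's inequality.

\subsection{Teichm\"uller disks}
Let $S_x$ be the unit sphere of $\Q_x$. For $q\in S_x$ and $|\zeta|<1$, let
$\Phi_q(\zeta)\in\T$ be the deformation of $x$ with Beltrami coefficient
$\zeta\,\overline q/|q|$. It is holomorphic in $\zeta$ and continuous in
$(q,\zeta)$. By definition,
\begin{equation}\label{eq:disk}
\Phi_q(0)=x,\qquad \Phi_{e^{i\theta}q}(\zeta)=\Phi_q(e^{-i\theta}\zeta).
\end{equation}
For $0\le k<1$, the surface $\Phi_q(k)$ is obtained by multiplying the
vertical flat coordinate of $q$ by $(1-k)/(1+k)$. This preserves $v(q)$ and
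multiplies the area by the same factor. Therefore
\begin{equation}\label{eq:shrink}
\Ext_{\Phi_q(k)}(v(q))=\frac{1-k}{1+k}.
\end{equation}

\section{Kleinian groups and the Bers slice}\label{sec:bers}

\subsection{Lengths and ending laminations}
The closure $\overline{\Bers}$ is compact. Each $\varphi\in\overline{\Bers}$
determines a marked Kleinian surface group, and $y\in\T=\Bers$ determines the
quasifuchsian group that uniformizes $x_0$ and $y$. We identify measured
foliations with measured laminations, and use the following results.

\begin{enumerate}
\item[(K1)] \emph{Continuity of length} \cite[Theorem 2]{Br00}. There is a
continuous function $\ell\colon\overline{\Bers}\times\MF\to[0,\infty)$,
homogeneous of degree one in the second variable, that extends the
translation length of simple closed curves. It is positive at
$(\varphi,F)$ whenever $F\ne0$ is realizable in the hyperbolic $3$-manifold
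of $\varphi$.

\item[(K2)] \emph{Bers' inequality} \cite[Theorem 3]{Be}. For $y\in\T$ and a
simple closed curve $\alpha$, the number $\ell(y,\alpha)$ is at most twice
the hyperbolic length of $\alpha$ on the surface $y$.

\item[(K3)] \emph{Ending laminations} \cite{Th,Bo,BCM}. Let $F$ be minimal
and filling. If $F$ is not realizable for $\varphi\in\overline{\Bers}$, then
$\varphi$ is a boundary group without accidental parabolics whose ending
lamination is the support of $F$. There is exactly one such boundary group,
and it is denoted by $\Xi([F])$.
\end{enumerate}

\subsection{Limits of rays}
The following fact is known; see \cite{Mi23,Mi24} and compare
\cite[Theorem 6.1]{Br01}. We include the usual argument.

\begin{proposition}[Rays land]\label{prop:ray}
If $q\in S_x$ and $v(q)$ is minimal and filling, then
$\Phi_q(k)\to\Xi([v(q)])$ in $\overline{\Bers}$ as $k\uparrow1$.
\end{proposition}

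\begin{proof}
The hyperbolic metric on $y$ competes in the definition of extremal length
and has area $2\pi(2g-2+m)$. Together with (K2), this gives
\[
\ell(y,F)^2\le 8\pi(2g-2+m)\Ext_y(F)
\]
for weighted simple closed curves $F$. By density and continuity the
inequality holds on all of $\MF$. So \eqref{eq:shrink} gives
$\ell(\Phi_q(k),v(q))\to0$. By (K1), $v(q)$ is not realizable for any
accumulation point of the ray. By (K3), the only possible accumulation point
is $\Xi([v(q)])$, and compactness finishes the proof.
\end{proof}

\section{Thurston measure}\label{sec:thurston}

\subsection{Train tracks and typical foliations}
The measure $\muTh$ is the scaling limit of counting measure on integral
multicurves. It is locally finite and satisfies
$\muTh(tE)=t^{2\xi}\muTh(E)$. We need three standard facts. In the first
two, $(g,m)\ne(1,1)$. Call $q$ \emph{generic} if its zeros are simple and it
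has a simple pole at every puncture.

\begin{enumerate}
\item[(M1)] \emph{Train track charts} \cite{PH}. Let $\eta$ be a train track
whose complementary regions are trigons and once-punctured monogons, and
whose switch conditions have a positive solution. The real solutions form a
vector space $W(\eta)$ of dimension $2\xi$. The positive solutions are mapped
homeomorphically onto an open cone in $\MF$. On this cone, $\muTh$ is the
Lebesgue measure for which the integer points of $W(\eta)$ have covolume one.

\item[(M2)] For $\nu_x$-almost every $q$, the differential $q$ is generic and
has no vertical saddle connection. This is the statement that almost every
measured lamination is essentially complete \cite[\S9.5]{Th}; see also
\cite[Lemma 2.4]{Mir}. It is a dimension count: the exceptions are carried by
countably many train tracks with weight spaces of dimension less than $2\xi$.

\item[(M3)] Almost every measured foliation is minimal, filling and uniquely
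ergodic \cite{Ma}.
\end{enumerate}

By Proposition~\ref{prop:ray}, $\Xi$ is a pointwise limit of continuous maps,
hence Borel. It is injective on the Borel set of uniquely ergodic classes.
So $\partial^{ue}\Bers$ and $\mathbb{P}(x,y,\cdot)$ are Borel, and by (M3)
the measure $\mu^B_x$ is a probability measure concentrated on
$\partial^{ue}\Bers$.

\subsection{Polar coordinates}
The ball $\{\Ext_x\le1\}$ is a compact neighborhood of $0$, so
$0<\Vol(x)<\infty$. Write $F=rG$ with $r>0$ and $\Ext_x(G)=1$. By
homogeneity,
\[
d\muTh(F)=\Vol(x)\,2\xi r^{2\xi-1}\,dr\,d\hmu^x([G]).
\]
The ball $\{\Ext_y\le1\}$ is given by $r\le\Ext_y(G)^{-1/2}$. Integrating in
$r$, we obtain
\begin{equation}\label{eq:polar}
\Vol(y)\,d\hmu^y([F])=\Vol(x)
\left(\frac{\Ext_x(F)}{\Ext_y(F)}\right)^{\xi}d\hmu^x([F]).
\end{equation}

Let $\hat\nu_x$ be the probability measure on $S_x$ that corresponds to
$\hmu^x$ under the homeomorphism $q\mapsto[v(q)]$. Explicitly,
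\[
\hat\nu_x(E)=\nu_x(\{tq\mid q\in E,\ 0\le t\le1\})/\Vol(x).
\]
Thus Theorem~\ref{thm:rot} implies that $\hat\nu_x$ is rotation invariant.

\section{Rotation invariance}\label{sec:rot}
Here we prove Theorem~\ref{thm:rot}. By Section~\ref{sec:torus} we may assume
$(g,m)\ne(1,1)$. The generic differentials form an open, rotation invariant
subset of $\Q_x$, and by (M2) its complement is $\nu_x$-null. Fix a Lebesgue
measure $dq$ on $\Q_x$. It suffices to show that on the generic set $\nu_x$
has a rotation invariant density with respect to $dq$.

\subsection{Periods}
Let $q_0$ be generic. Its flat surface has a triangulation by saddle
connections whose vertices are all the zeros and poles \cite{MS}. Let
$\mathcal{E}$ be the set of edges. For $q$ in a small ball $U$ about $q_0$,
the edges deform to saddle connections of $q$ that still form a
triangulation. Choose an orientation and a branch of $\sqrt q$ on each edge,
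continuously in $q$, and put
\[
p_e(q)=\int_e\sqrt q\qquad(e\in\mathcal{E},\ q\in U).
\]
Each $p_e$ is holomorphic. Indeed, $2p_e(q)$ is the integral of $\sqrt q$ over
a fixed loop that avoids the singularities: the loop follows $e$, turns once
around its end, returns, and turns once around its start.

A triangle with sides $a,b,c$ gives a relation $\pm p_a\pm p_b\pm p_c=0$,
with signs that do not depend on $q$. Let $W\subset\mathbb{R}^{\mathcal{E}}$
be the space of real solutions of these relations. Give $W$ the Lebesgue
measure for which $W\cap\mathbb{Z}^{\mathcal{E}}$ has covolume one. We have
obtained a holomorphic map
\[
p=(p_e)_{e\in\mathcal{E}}\colon U\to W\otimes\mathbb{C}.
\]

\subsection{The density}
The next proposition uses the standard train track dual to a triangulation;
see, for example, \cite{Mir,AH}.

\begin{proposition}[Density of $\nu_x$]\label{prop:density}
The space $W$ has dimension $2\xi$, and on $U$ we have $d\nu_x=J(q)\,dq$,
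where
\[
J(q)=\bigl|\det\bigl(\re dp_q\colon\Q_x\to W\bigr)\bigr|.
\]
The determinant is taken with respect to the chosen Lebesgue measures.
\end{proposition}

\begin{proof}
Consider the walls $\{\re p_e=0\}$, on which an edge is vertical. They are
$\nu_x$-null by (M2). They are also $dq$-null, because $p_e$ is holomorphic
and nonconstant: it does not vanish, and $p_e(tq)=\sqrt t\,p_e(q)$ for $t$
near $1$. The rest of $U$ splits into finitely many open sets $U_\sigma$,
according to the signs $\sigma_e$ of the numbers $\re p_e$.

Let $q\in U_\sigma$. The edge $e$ has width $w_e=\sigma_e\re p_e(q)>0$. The
relation of each triangle now says that one width is the sum of the other
two, and $\sigma$ determines which side is the widest. Vertical leaves cross
the triangle from the widest side to the other two. Collapsing them gives a
train track $\eta_\sigma$, with one branch across each edge and one switch in
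each triangle, which carries $v(q)$ with weights $w_e$. Each complementary
region contains one vertex and has one cusp for each vertical prong at that
vertex. It is therefore a trigon or a once-punctured monogon, and (M1)
applies.

The switch conditions of $\eta_\sigma$ are the triangle relations, up to the
sign changes $\sigma_e$. These sign changes thus identify $W$ with
$W(\eta_\sigma)$, and they preserve integer points. So $\dim W=2\xi$, and for
Borel sets $E\subset U_\sigma$ the number $\nu_x(E)$ is the measure of
$\re p(E)$ in $W$. The map $\re p$ is injective on $U_\sigma$, since it
determines $v(q)$. The change of variables formula for injective $C^1$ maps,
which allows critical points, gives $\nu_x(E)=\int_EJ\,dq$.
\end{proof}

A continuous density is unique. So $J$ does not depend on the choices made,
and it is defined on the whole generic set.

\subsection{Proof of Theorem~\ref{thm:rot}}
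Let $|\lambda|=1$. The differentials $q$ and $\lambda^2q$ define the same
flat metric. Hence we may use on $\lambda^2U$ the same triangulations as on
$U$, the same space $W$, and the period map $\tilde p$ given by
$\tilde p(\lambda^2q)=\lambda\,p(q)$. Since $dp_q$ is complex linear,
\[
d\tilde p_{\lambda^2q}(\phi)=\lambda\,dp_q(\lambda^{-2}\phi)
=dp_q(\lambda^{-1}\phi)\qquad(\phi\in\Q_x).
\]
Thus $\re d\tilde p_{\lambda^2q}$ is $\re dp_q$ precomposed with
multiplication by $\lambda^{-1}$. As a real linear map of $\Q_x$, this
multiplication has determinant $|\lambda|^{-2\xi}=1$. Therefore
$J(\lambda^2q)=J(q)$. Since $dq$ is rotation invariant, so is $\nu_x$. \qed

\section{The volume of the extremal length ball}\label{sec:vol}
We now prove Theorem~\ref{thm:vol}. Let $x,y\in\T$ and $d=d_T(x,y)$. For
$q\in S_x$ put $A(q)=\Ext_y(v(q))$. By \eqref{eq:qi} and \eqref{eq:minsky},
\[
e^{-2d}\le A(q)\le e^{2d},\qquad A(q)A(-q)\ge i(v(q),v(-q))^2=1.
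\]
It follows that
\[
A(q)^{-\xi}+A(-q)^{-\xi}\le A(q)^{-\xi}+A(q)^{\xi}\le2\cosh(2\xi d).
\]
Take total masses in \eqref{eq:polar}. Since $\hat\nu_x$ is invariant under
$q\mapsto-q$,
\[
\frac{\Vol(y)}{\Vol(x)}=\int_{S_x}A(q)^{-\xi}\,d\hat\nu_x(q)
=\int_{S_x}\frac{A(q)^{-\xi}+A(-q)^{-\xi}}{2}\,d\hat\nu_x(q)
\le\cosh(2\xi d).
\]
Cut a geodesic from $x$ to $y$ into $N$ equal pieces and apply this bound to
each piece. We get
\[
\frac{\Vol(y)}{\Vol(x)}\le\bigl(\cosh(2\xi d/N)\bigr)^N
\longrightarrow1\qquad(N\to\infty).
\]
Hence $\Vol(y)\le\Vol(x)$, and equality follows by exchanging $x$ and $y$.
\qed

\section{The Poisson integral formula}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $x\in\T$ and $0<k<1$. For every $q\in S_x$, the function $V\circ\Phi_q$
is harmonic on the unit disk. By \eqref{eq:disk}, its mean value property
reads
\[
V(x)=\frac1{2\pi}\int_0^{2\pi}V\bigl(\Phi_{e^{i\theta}q}(k)\bigr)\,d\theta.
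\]
Integrate with respect to $\hat\nu_x$. Fubini's theorem and
Theorem~\ref{thm:rot} give
\[
V(x)=\int_{S_x}V\bigl(\Phi_q(k)\bigr)\,d\hat\nu_x(q).
\]
The function $V$ is continuous on the compact set $\overline{\Bers}$. By (M3)
and Proposition~\ref{prop:ray}, the integrand converges boundedly and almost
everywhere to $V(\Xi([v(q)]))$ as $k\uparrow1$. Hence
\begin{equation}\label{eq:mean}
V(x)=\int_{\PMF}V\circ\Xi\,d\hmu^x=\int_{\partial\Bers}V\,d\mu^B_x.
\end{equation}

By \eqref{eq:polar} and Theorem~\ref{thm:vol}, the density of $\hmu^y$ with
respect to $\hmu^x$ is $(\Ext_x(F)/\Ext_y(F))^\xi$. This equals
$\mathbb{P}(x,y,\Xi([F]))$ when $F$ is minimal, filling and uniquely ergodic,
and so almost everywhere. Pushing forward by $\Xi$, we obtain
\[
d\mu^B_y=\mathbb{P}(x,y,\cdot)\,d\mu^B_x.
\]
In particular $d\mu^B_x=\mathbb{P}(x_0,x,\cdot)\,d\mu^B_{x_0}$, and
\eqref{eq:mean} becomes \eqref{eq:main}.
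\end{proof}

\begin{remark}
If $V$ is continuous on $\overline{\Bers}$ and only plurisubharmonic inside,
the same proof gives \eqref{eq:main} with $\le$ in place of equality. Compare
\cite{Mi23} and \cite[\S6]{Mi25}.
\end{remark}

\end{document}
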